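\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Nonunimodal principal spectra from one lemma]{Nonunimodal principal spectra from a single folding lemma}
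\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coll showed that the principal multiplicities of a Frobenius parabolic subalgebra of $\slie_n$ can increase away from the center for any prescribed number $L$ of consecutive steps, each of size at least $2(L+5)^2-1$, and he found the exact total rise. We give a short, self-contained proof with the same constants. One lemma on block triangular matrices, applied repeatedly starting from $\gl_1$, builds the examples, shows that they are Frobenius, and computes their spectra. The proof uses no meanders, no index formula, and no closed formula for the principal element.
\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional complex Lie algebra $\g$ is \emph{Frobenius} if the Kirillov form $B_F(X,Y)=F([X,Y])$ is nondegenerate for some $F\in\g^*$. The \emph{principal element} is then the unique $H\in\g$ such that
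\[
 F([H,X])=F(X)\qquad(X\in\g).
\]
Write $\g_j$ for the $j$-eigenspace of $\ad H$ and $h_j=\dim\g_j$. For a Frobenius seaweed in $\slie_n$, and in particular for a Frobenius parabolic, these \emph{principal multiplicities} do not depend on the choice of $F$ \cite{Ooms,GG}. They are symmetric about $1/2$ and supported on an interval of integers \cite{CMW,CHM}.

Coll--Magnant--Wang conjectured that $h_1,h_2,\ldots$ decrease strictly until they reach zero \cite[Conjecture~21]{CMW}. Mayers--Russoniello established unimodality for several families \cite{MR}. For maximal parabolics, unimodality is due to Giaquinto--Irving--Lauve--Mastnak \cite{GILM} and strict unimodality to Coll \cite{CollMax}. Coll then disproved the general conjecture \cite{Coll}, using the following algebras. For $a,b\ge2$ and $r\ge0$, let $\p_{a,b,r}\subset\slie_{2ab+4r}$ consist of the traceless block lower triangular matrices with diagonal blocks of sizes
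\begin{equation}\label{eq:family}
 \bigl(a(b-1),\,a-1,\,2^{[r]},\,1,\,2^{[r]},\,ab\bigr),
\end{equation}
where $2^{[r]}$ stands for $r$ copies of $2$. Our purpose is to give a simpler proof of his main theorem.

\begin{theoremA}[Coll {\cite{Coll}}]
Let $L\ge1$ and $t=L+5$. The parabolic $\g=\p_{t,t,t^2}$ is Frobenius, and
\[
 h_{j+1}-h_j\ge2(L+5)^2-1\qquad(3\le j\le L+2).
\]
Thus $h_3<h_4<\cdots<h_{L+3}$. Moreover,
\[
 h_{L+3}-h_3=\frac{L(5L^2+43L+106)}2,
\]
and $\dim\operatorname{coker}(\ad e:\g_j\to\g_{j+1})\ge2(L+5)^2-1$ whenever $e\in\g_1$ and $3\le j\le L+2$.
\end{theoremA}

The same argument recovers his one-parameter family of counterexamples.

\begin{theoremB}[Coll {\cite{Coll}}]
For $r\ge0$, the parabolic $\p_{6,5,r}$ is Frobenius of dimension $8r^2+244r+2550$, with $h_3=237+16r$ and $h_4=181+19r$. Its multiplicities are strictly unimodal if $r\le18$ and nonunimodal if $r\ge19$. For $\p_{6,5,19}\subset\slie_{136}$, of dimension $10074$, the nonzero multiplicities in positive degree are
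\[
 (h_1,\ldots,h_{10})=(1659,891,541,542,485,379,268,170,82,20).
\]
\end{theoremB}

The proof in \cite{Coll} rests on the meander criterion of Dergachev--Kirillov \cite{DK} and on the directed-arc description of the principal element. It treats three constructions separately: a seed seaweed, an endpoint extension, and a full fold. The seed takes the most work. Its meander is shown to be connected by a cycle computation, a piecewise formula for the potential is checked against all arcs, and the spectrum is counted block by block.

We observe that all three constructions are iterates of one operation, a fold that is allowed to turn around a core block of any size $c\ge0$. The extension and the full fold use $c=0$, and the seed is obtained from $\gl_1$ by letting $c$ grow. The operation is justified by elementary linear algebra (Lemma~\ref{lem:fold}), so the meander theory and the separate analysis of the seed are not needed. Theorem~A then follows by reading off one coefficient.

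The family \eqref{eq:family}, the order in which it is assembled, the centered character, and the resulting formulas are all from \cite{Coll}, although we assume no result of that paper. Its $SL_2$ criterion for unimodality is a separate statement that we neither use nor revisit. Lemma~\ref{lem:fold} is a graded instance of Ra\"is's reduction along an abelian ideal \cite{Rais}, a method that underlies Panyushev's inductive formulas for the index of a seaweed \cite{Panyushev}. Related meander moves have been used to follow the principal element in \cite{CMW,CHM}, and to obtain histogram recursions for maximal parabolics in \cite{GILM,CollMax}.

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:fold} proves the lemma. Section~\ref{sec:family} iterates it to obtain the spectrum of $\p_{a,b,r}$. Theorems~A and~B are deduced in Sections~\ref{sec:long} and~\ref{sec:simple}.

\section{Seaweeds, potentials, and principal spectra}\label{sec:prelim}

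For compositions $A$ and $B$ of $n$, let $\q(A\mid B)\subseteq\gl_n$ be the Lie algebra of matrices that are block upper triangular of type $A$ and block lower triangular of type $B$. Thus an entry below the diagonal is allowed when its two indices lie in one block of $A$, and an entry above the diagonal when they lie in one block of $B$. Commas denote concatenation of compositions, parts equal to zero are omitted, and $A^\rev$ is $A$ read backwards.

A vector $\psi\in\Z^n$ grades $\q=\q(A\mid B)$ by $\deg E_{ij}=\psi_i-\psi_j$. We call $\psi$ a \emph{potential} for $\q$ if some $F\in\q^*$ vanishes in every degree other than $1$ and satisfies $\ker B_F=\C I$. In that case $B_F$ is nondegenerate on $\g=\q\cap\slie_n$, and the traceless part $H$ of $\diag\psi$ satisfies $F([H,X])=F(X)$. So $\g$ is Frobenius and $\psi$ induces its principal grading. The \emph{histogram} of $\psi$ is $\sum_ix^{2\psi_i}$, and its \emph{character} is
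\begin{equation}\label{eq:theta}
 \Theta=\sum_jh_jx^{2j-1}=x^{-1}\Bigl(\sum_{E_{ij}\in\q}x^{2(\psi_i-\psi_j)}-1\Bigr).
\end{equation}
For example, $\q(1\mid1)=\gl_1$ has the potential $(0)$, with character $0$.

Two isomorphisms carry potentials to potentials without changing the character:
\begin{itemize}
\item \emph{reversal} of the basis takes $\q(A\mid B)$ to $\q(B^\rev\mid A^\rev)$ and $\psi$ to $\psi^\rev$;
\item \emph{transposition} $X\mapsto-X^{\mathsf T}$ takes $\q(A\mid B)$ to $\q(B\mid A)$ and $\psi$ to $-\psi$.
\end{itemize}

We write $P^\vee(x)=P(x^{-1})$, $\Delta=x-x^{-1}$, and
\[
 [k]=\frac{x^k-x^{-k}}{\Delta}=x^{k-1}+x^{k-3}+\cdots+x^{1-k}.
\]
Since $[k+1]-[k-1]=x^k+x^{-k}$, we have
\begin{equation}\label{eq:telescope}
 [k][k+1]-[k-1][k]=(x^k+x^{-k})[k]=[2k].
\end{equation}

\section{The fold}\label{sec:fold}

\begin{lemma}[Fold]\label{lem:fold}
Let $\q=\q(c,A,A'\mid B)\subseteq\gl_n$ have a potential $\psi$ with character $\Theta$. Here $c\ge0$, $A$ is a composition of $m\ge1$, and $A'$ may be empty. Put
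\[
 J=\{c+1,\ldots,c+m\},\qquad K=\{1,\ldots,c+m\},\qquad
 T=\sum_{i\in J}x^{2\psi_i},\qquad M=\sum_{k\in K}x^{2\psi_k}.
\]
Then $\q'=\q(c+2m,A'\mid A^\rev,B)\subseteq\gl_{m+n}$ has the potential
\[
 \psi'=(\psi_{c+m}-1,\ldots,\psi_{c+1}-1,\ \psi_1,\ldots,\psi_n),
\]
with character $\Theta+xMT^\vee+x^{-1}TM^\vee$.
\end{lemma}

\begin{proof}
Label the first $m$ coordinates by a copy of $J$, in decreasing order, and the others by $1,\ldots,n$. Then $\q'$ consists of the matrices
\[
 (u,y,v)=\begin{pmatrix}u&0\\y&v\end{pmatrix},\qquad u\in\fu,\quad v\in\fv=\q(c+m,A'\mid B),
\]
where $y$ is any $K\times J$ matrix, padded with zero rows, and $\fu$ is the algebra of $J\times J$ matrices that are block upper triangular of type $A$ for the increasing order on $J$.

Define a linear map $\delta$ from $\fu\times\fv$ to the $J\times K$ matrices by
\[
 \delta(u,v)_{ik}=v_{ik}-u_{ik}\qquad(i\in J,\ k\in K),
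\]
with $u_{ik}=0$ for $k\notin J$. It is onto, because $v_{ik}$ is arbitrary for $k\le i$ and $u_{ik}$ is arbitrary for $k>i$. An element $v\in\fv$ lies in $\q$ exactly when its $K\times K$ corner is block upper triangular of type $(c,A)$. Hence
\[
 \ker\delta=\{(v_{J\times J},v):v\in\q\}\cong\q.
\]

Let $F\in\q^*$ be a functional as in the definition of a potential. Extend it to $\fv$ by zero on the remaining matrix units, and set
\[
 F'(u,y,v)=F(v)+\sum_{i\in J}y_{ii}.
\]
The entry $y_{ki}$ has degree $\psi_k-\psi_i+1$, so $F'$ vanishes outside degree $1$. The lower left block of the commutator of $X=(u,y,v)$ and $X'=(u',y',v')$ is $(vy'-y'u)-(v'y-yu')$. Therefore
\[
 B_{F'}(X,X')=F([v,v'])+\tr\bigl(\delta(u,v)y'\bigr)-\tr\bigl(\delta(u',v')y\bigr).
\]
Suppose that $X\in\ker B_{F'}$. Taking $X'=(0,y',0)$ gives $\delta(u,v)=0$, so $v\in\q$. Taking $y'=0$ and $(u',v')\in\ker\delta$ gives $v\in\ker B_F$. Thus $u$ and $v$ are the same scalar, and only the last term of the formula survives. Since $\delta$ is onto, $y=0$. Hence $\ker B_{F'}=\C I$, and $\psi'$ is a potential.

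Finally, $\delta$ preserves degrees if its $(i,k)$ entry is given degree $\psi_i-\psi_k$. In the sum in \eqref{eq:theta}, the subspace $\fu\times\fv$ therefore contributes $TM^\vee$ more than $\q$ does. The block $y$ contributes $x^2MT^\vee$. Dividing by $x$ gives the stated character.
\end{proof}

\section{Rectangular seeds and the parabolic family}\label{sec:family}

Folding repeatedly around a growing core multiplies the histogram by $[k]$, up to a power of $x$.

\begin{proposition}\label{prop:spiral}
Let $\q(A\mid m)$ have a potential $\psi$ with histogram $U$ and character $\Theta$. For each $k\ge1$, the algebra $\q((k-1)m,A\mid km)$ has a potential whose last $m$ entries are those of $\psi$ lowered by $k-1$, with histogram $x^{1-k}[k]U$ and character $\Theta+[k-1][k]UU^\vee$.
\end{proposition}

\begin{proof}
The case $k=1$ is the hypothesis. To pass from $k$ to $k+1$, fold with $c=(k-1)m$ and $A'$ empty, and then reverse. The result is $\q(km,A\mid(k+1)m)$, and the last $m$ entries of its potential are those of $\psi$ lowered by $k$. In this fold $T=x^{2-2k}U$ and $M=x^{1-k}[k]U$. So the histogram becomes $M+x^{-2}T=x^{-k}[k+1]U$, and the character increases by $(x^k+x^{-k})[k]UU^\vee$. Now apply \eqref{eq:telescope}.
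\end{proof}

\begin{theorem}\label{thm:family}
Each $\p_{a,b,r}$ is Frobenius, with character
\begin{equation}\label{eq:master}
 \Theta=[a-1][a]+[a]^2[b-1][b]+2r[2]+[2]WW^\vee,
 \qquad W=[a][b]+rx^{a+b-3}[2].
\end{equation}
\end{theorem}

\begin{proof}
Put $d=a+b-2$. Apply Proposition~\ref{prop:spiral} to $\q(1\mid1)$ with $k=a$, and then to the resulting $\q(a-1,1\mid a)$ with $k=b$. This gives a potential for $\q(a(b-1),a-1,1\mid ab)$ with last entry $-d$, histogram $x^{-d}[a][b]$, and character
\[
 [a-1][a]+[a]^2[b-1][b].
\]
After reversal and transposition we have the seed $\q(1,a-1,a(b-1)\mid ab)$, with first entry $d$, histogram $x^d[a][b]$, and the same character.

Next, fold with $c=0$ and $A=(1)$, and then transpose. Since $T=M$ is a monomial, this adds $[2]$ to the character. Doing it twice has the effect
\[
 \q(1,A'\mid B)\longmapsto\q(1,B\mid2,A')\longmapsto\q(1,2,A'\mid2,B),
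 \qquad\psi\longmapsto(\psi_1,\psi_1-1,\psi).
\]
After $2r$ such steps the seed has become $\q(1,2^{[r]},a-1,a(b-1)\mid2^{[r]},ab)$. Its character has increased by $2r[2]$, and its histogram is $x^d[a][b]+r(x^{2d}+x^{2d-2})=x^dW$.

Fold once more, with $c=0$ and $A'$ empty. The traceless part of the result is $\p_{a,b,r}$. Here $T=M=x^dW$, so the character increases by $[2]WW^\vee$.
\end{proof}

\section{Long outward rises}\label{sec:long}

By \eqref{eq:theta}, the difference $h_j-h_{j+1}$ is the coefficient of $x^{2j}$ in $\Delta\Theta$.

\begin{theorem}\label{thm:gap}
For $3\le j\le t-3$, the multiplicities of $\p_{t,t,r}$ satisfy
\[
 h_j-h_{j+1}=1+6jt-\frac{9j^2+j}{2}-4r.
\]
\end{theorem}

\begin{proof}
For $a=b=t$, formula \eqref{eq:master} reads
\[
 \Theta=[t-1][t]+[t]^3\bigl([t-1]+[2][t]\bigr)+rx^{2t-3}[2]^2[t]^2+R,
\]
where $R=rx^{3-2t}[2]^2[t]^2+r^2[2]^3+2r[2]$ has degree at most $3$. Multiply by $\Delta$ and take the coefficient of $x^{2j}$. Since $j\ge3$, the term $R$ contributes nothing.

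By \eqref{eq:telescope}, $\Delta[t-1][t]=\sum_{k=1}^{t-1}(x^{2k}-x^{-2k})$, so the first term contributes $1$.

The second term gives
\begin{multline*}
 \Delta^{-3}(x^t-x^{-t})^3\bigl((x+2x^{-1})x^t-(2x+x^{-1})x^{-t}\bigr)\\
 =\Delta^{-3}\bigl(x^{4t+1}+2x^{4t-1}-5x^{2t+1}-7x^{2t-1}+\text{terms of degree at most }1\bigr).
\end{multline*}
Expanding $\Delta^{-3}=\sum_{n\ge2}\binom n2x^{1-2n}$, we find the contribution
\[
 \binom{2t+1-j}2+2\binom{2t-j}2-5\binom{t+1-j}2-7\binom{t-j}2=6jt-\frac{9j^2+j}2.
\]

The third term gives $r(x^2+1-x^{-2}-x^{-4})(1+x^2+\cdots+x^{2t-2})^2$. The coefficient of $x^{2i}$ in the square is $i+1$ for $0\le i\le t-1$. As $j+2\le t-1$, the contribution is
\[
 r\bigl(j+(j+1)-(j+2)-(j+3)\bigr)=-4r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~A]
The algebra is Frobenius by Theorem~\ref{thm:family}. With $t=L+5$ and $r=t^2$, Theorem~\ref{thm:gap} gives, for $3\le j\le L+2$,
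\[
 h_{j+1}-h_j=4t^2-1-6jt+\frac{9j^2+j}2=2t^2-1+\frac{(3j-2t)^2+j}{2}\ge2t^2-1.
\]
Over this range $\sum j=Lt/2$ and $\sum j^2=L(2L^2+15L+37)/6$. Hence
\[
 h_{L+3}-h_3=L(t^2-1)+\frac{3L(2L^2+15L+37)+Lt}{4}=\frac{L(5L^2+43L+106)}2.
\]
Any linear map $\g_j\to\g_{j+1}$ has cokernel of dimension at least $h_{j+1}-h_j$, which proves the last assertion.
\end{proof}

\section{The one-parameter family}\label{sec:simple}

\begin{proof}[Proof of Theorem~B]
Take $(a,b)=(6,5)$ in Theorem~\ref{thm:family}, and put $P=[5][6]$ and $E=1+[4][6]+[2]P$. Then
\[
 \Theta=PE+r\bigl((x^8+x^{-8})[2]^2P+2[2]\bigr)+r^2[2]^3.
\]
Setting $x=1$ gives the dimension. We have $\Delta P=\sum_{k=1}^5(x^{2k}-x^{-2k})$, and $E$ has the coefficients $15,13,10,7,4,1$ at $x^0,x^{\pm2},\ldots,x^{\pm10}$. Multiplying out, $h_j-h_{j+1}$ is zero for $j>10$ and otherwise has the following coefficients as a polynomial in $r$:
\[
\begin{array}{c|rrrrrrrrrr}
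 j&1&2&3&4&5&6&7&8&9&10\\ \hline
 1&27&46&56&57&49&35&22&12&5&1\\
 r&1&-3&-3&0&3&4&4&4&3&1\\
 r^2&2&1&0&0&0&0&0&0&0&0
\end{array}
\]
All ten differences are positive for $r\ge0$, except that $h_3-h_4=56-3r$ is negative once $r\ge19$. Since $\Theta=\Theta^\vee$, we have $h_j=h_{1-j}$, and the claims about unimodality follow. Summing the columns from the right gives the stated multiplicities.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Coll}
V.~E. Coll, Jr., \emph{Nonunimodal principal spectra of Frobenius parabolic Lie algebras}, arXiv:2609.33173 (2026).

\bibitem{CollMax}
V.~E. Coll, Jr., \emph{Ooms spectra of Frobenius maximal parabolics: strict unimodality and Euclidean log-concavity}, arXiv:2609.27153 (2026).

\bibitem{CHM}
V.~E. Coll, Jr., M.~Hyatt, and C.~Magnant, \emph{The unbroken spectrum of type-A Frobenius seaweeds}, arXiv:1606.05397 (2016).

\bibitem{CMW}
V.~Coll, C.~Magnant, and H.~Wang, \emph{The signature of a meander}, arXiv:1206.2705 (2012).

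\bibitem{DK}
V.~Dergachev and A.~Kirillov, \emph{Index of Lie algebras of seaweed type}, J. Lie Theory \textbf{10} (2000), 331--343.

\bibitem{GG}
M.~Gerstenhaber and A.~Giaquinto, \emph{The principal element of a Frobenius Lie algebra}, Lett. Math. Phys. \textbf{88} (2009), 333--341.

\bibitem{GILM}
A.~Giaquinto, J.~Irving, A.~Lauve, and M.~Mastnak, \emph{Fence posets, good gradings and Frobenius maximal parabolics}, arXiv:2609.10869 (2026).

\bibitem{MR}
N.~Mayers and N.~Russoniello, \emph{Seaweed algebras and the unimodal spectrum property}, arXiv:2306.10154 (2023).

\bibitem{Ooms}
A.~I. Ooms, \emph{On Frobenius Lie algebras}, Comm. Algebra \textbf{8} (1980), 13--52.

\bibitem{Panyushev}
D.~I. Panyushev, \emph{Inductive formulas for the index of seaweed Lie algebras}, Mosc. Math. J. \textbf{1} (2001), 221--241.

\bibitem{Rais}
M.~Ra\"is, \emph{L'indice des produits semi-directs $E\times_\rho\mathfrak g$}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 195--197.

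\end{thebibliography}

\end{document}
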